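\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\1}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\IE}{\mathbb{E}}
\DeclareMathOperator{\IP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZP}{\mathbb{Z}_+}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\hv}{\hat v}
\newcommand{\hrho}{\hat\rho}

\title{Stable clouds in finite exclusion systems\\ via an excessive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
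\maketitle

\begin{abstract}
We consider finitely many random walkers on the integers, each with its own left and right jump rates, interacting by exclusion. Malyshev, Menshikov, Popov and Wade proved that such a system breaks up into stable clouds, with explicit speeds and a product-geometric limit law for the gaps inside the clouds. Their proof rests on the Goodman--Massey theorem for non-ergodic Jackson networks and on the exponential ergodicity of stable networks. We give a short proof of the full theorem that needs neither. The main observation is that a solution of the non-linear traffic equation defines a product measure which is excessive for the gap process. This leaves only one possible limit for the system started from the packed configuration, and monotonicity then gives every other limit in the theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The exclusion process~\cite{spitzer} describes random walkers on a lattice that are forbidden to share a site. This paper concerns $N+1$ such walkers on~$\Z$, where $N \in \N := \{1,2,\ldots\}$. Their positions at time $t \geq 0$ are $X_1(t) < \cdots < X_{N+1}(t)$, and the initial configuration is deterministic. Particle~$i$ carries two Poisson clocks, of rates $a_i$ and~$b_i$, and all the clocks are independent. The particle steps one site to the left when the first clock rings, and one site to the right when the second rings, except that nothing happens if the target site is occupied. The \emph{gaps}
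\[
\eta_i(t) := X_{i+1}(t) - X_i(t) - 1, \quad i \in [N] := \{1,\ldots,N\},
\]
count the vacant sites, or \emph{holes}, between neighbours. They form a Markov chain $\eta$ on $\ZP^N$, where $\ZP := \{0,1,\ldots\}$. If holes are read as customers, $\eta$ is an open Jackson network: see~\cite{kipnis} and~\cite[\S 3]{mmpw}.

The main theorem of Malyshev, Menshikov, Popov and Wade~\cite{mmpw}, restated as Theorem~\ref{thm:main} below, splits the particles into \emph{stable clouds}. Gaps inside clouds converge in law, gaps between clouds diverge in probability, and each cloud has an explicit speed. The difficulty is that $\eta$ need not be positive recurrent, while the gaps that stay tight need not form a Markov chain on their own.

Our contribution is a short, self-contained proof of this theorem. We allow gaps to take the value~$\infty$. Started with all gaps zero, the process increases in law to a stationary distribution on the enlarged space, and the question is which gaps are infinite in this limit. The traffic equation proposes a set~$U$. A single computation (Proposition~\ref{prop:excessive}) shows that a certain product measure~$m$ is excessive whenever the infinite gaps all belong to~$U$, and we use this twice. If every gap in~$U$ is infinite, then $m$ has finite mass and so is stationary; by comparison, the gaps outside~$U$ stay finite in the limit. If some gap in~$U$ is finite, then $m$ has infinite mass, which rules out any stationary distribution. Hence the infinite gaps are exactly those in~$U$, and the limit is~$m$, normalized.

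We next describe the closest earlier work. The product form for stable networks is due to Jackson~\cite{jackson}. Goodman and Massey~\cite{gm} treated non-ergodic networks by trapping them between an upper network, in which the unstable queues never empty, and a family of perturbed, stable, lower networks. The proof in~\cite{mmpw} builds on that construction. We keep the upper comparison of~\cite{gm}, but need no perturbed network. Starting a monotone system from its minimal state is the method of Loynes~\cite{loynes}. Adan, Foss, Shneer and Weiss~\cite[Prop.~2]{afsw} use this method, with the same sandwich as~\eqref{eq:sandwich} below, to prove convergence of the stable coordinates of a monotone chain; they take divergence of the other coordinates as a hypothesis. Infinite occupation numbers are a familiar device for zero-range processes: see e.g.~\cite[\S 3.2]{bmrs}.

Recently, Popov~\cite{popov} gave a short treatment of the traffic equation, and used the measure~$m$ to decide recurrence when no load exceeds~$1$. In that case $m$ is invariant, by the classical partial balance computation~\cite[Ch.~2]{kelly}. The limit theorem itself is quoted in~\cite{popov} from~\cite{gm}. We have not seen the excessivity of~$m$ for arbitrary loads, or its use to identify the limit, elsewhere.

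\section{Main result}
\label{sec:results}

Throughout, we work under the hypothesis of~\cite{mmpw}:
\begin{description}
\item[(A)] For each $i \in [N+1]$, $a_i \in [0,\infty)$ and $b_i \in (0,\infty)$.
\end{description}
For $1 \leq \ell \leq j \leq N+1$, with empty products equal to~$1$, set
\[
\alpha_{\ell,j} := \prod_{u=\ell}^{j} \frac{a_u}{b_u}, \qquad
\beta_{\ell,j} := \sum_{i=\ell}^{j} \frac{1}{b_i} \prod_{u=i+1}^{j} \frac{a_u}{b_u}.
\]
For a discrete interval $I = \{\ell,\ldots,k\} \subseteq [N+1]$, let $I^\circ := I \setminus \{k\}$ and
\begin{equation}
\label{eq:hats}
\hv(I) := \frac{1-\alpha_{\ell,k}}{\beta_{\ell,k}}, \qquad
\hrho_I(j) := \alpha_{\ell,j} + \beta_{\ell,j}\, \hv(I) \quad \text{for } j \in I^\circ .
\end{equation}
Also write $\eta_I(t) := (\eta_j(t))_{j \in I^\circ}$ and $R_I(t) := X_k(t) - X_\ell(t)$, and define
\[
\varpi_I(A) := \sum_{z \in A} \prod_{j \in I^\circ} \bigl(1-\hrho_I(j)\bigr) \hrho_I(j)^{z_j}, \quad \text{for } A \subseteq \ZP^{I^\circ}.
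\]
An \emph{ordered partition} $\Theta$ of $[N+1]$ is a partition into discrete intervals, listed from left to right. We denote by $\Theta^\star$ the collection of its parts with at least two elements.

For $i \in [N]$, put $\mu_i := b_i + a_{i+1}$ and $\lambda_i := a_1 \1{i=1} + b_{N+1} \1{i=N}$. Let $P$ be the $N \times N$ matrix with entries $P_{i,i-1} := b_i/\mu_i$ and $P_{i,i+1} := a_{i+1}/\mu_i$ next to the diagonal, and zeros elsewhere. The \emph{general traffic equation} for a row vector $\nu \in \R^N$ is
\begin{equation}
\label{eq:traffic}
\nu = (\nu \wedge \mu) P + \lambda ,
\end{equation}
the minimum being taken coordinatewise. The following is Theorem~2.1 of~\cite{mmpw}.

\begin{theorem}
\label{thm:main}
Assume~{\rm (A)}. Equation~\eqref{eq:traffic} has exactly one solution~$\nu$; set $\rho_i := \nu_i/\mu_i$. Exactly one ordered partition $\Theta$ of $[N+1]$, the \emph{cloud partition}, satisfies, for all $\theta \in \Theta$,
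\begin{equation}
\label{eq:partition}
\rho_j = \hrho_\theta(j) \in (0,1) \text{ for } j \in \theta^\circ, \quad \text{and} \quad \rho_{\max \theta} \geq 1 \text{ if } \max \theta \leq N .
\end{equation}
From any initial configuration, the system behaves as follows.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Choose $A_\theta \subseteq \ZP^{\theta^\circ}$ for each $\theta \in \Theta^\star$, and let $E(t)$ be the event that $\eta_\theta(t) \in A_\theta$ for all $\theta \in \Theta^\star$. Then
\[
\lim_{t \to \infty} \frac{1}{t} \int_0^t \mathbf{1}_{E(s)} \, \ud s = \lim_{t \to \infty} \IP( E(t) ) = \prod_{\theta \in \Theta^\star} \varpi_\theta(A_\theta),
\]
where the time average converges a.s.\ and in~$L^1$. In addition,
\begin{equation}
\label{eq:size}
\lim_{t \to \infty} \IE R_\theta(t) = \sum_{j \in \theta^\circ} \frac{1}{1-\hrho_\theta(j)}, \quad \text{for all } \theta \in \Theta^\star .
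\end{equation}
\item If $i$ and $j$ lie in different parts of~$\Theta$, then $\lim_{t \to \infty} \IP( |X_j(t) - X_i(t)| \leq B ) = 0$ for all $B < \infty$.
\item For $i \in \theta \in \Theta$, we have $\lim_{t \to \infty} X_i(t)/t = v_i := \hv(\theta)$, a.s. These speeds satisfy $-\infty < v_1 \leq \cdots \leq v_{N+1} < \infty$ and $v_{i+1} - v_i = (b_i + a_{i+1}) (\rho_i - 1)^+$ for $i \in [N]$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\label{rems:main}
(a) The proof has no separate cases for vanishing~$a_i$, or for critical gaps ($\rho_i = 1$), across which two clouds have the same speed.

(b) Apart from standard analysis, the strong law of large numbers and Doob's inequality, we use only the following textbook fact~\cite[Thms.~3.5.3, 3.6.2, 3.8.1]{norris}.
\begin{description}
\item[(M)] Suppose that an irreducible continuous-time Markov chain on a countable set, with bounded jump rates, has a stationary distribution~$\pi$. Then $\pi$ is unique and strictly positive. From any initial state, the law at time~$t$ converges to~$\pi$, and the time average of any bounded function converges a.s.\ to its mean under~$\pi$.
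\end{description}
\end{remarks}

Section~\ref{sec:excessive} constructs the excessive measure. In Section~\ref{sec:proofs} we deduce convergence of the gap process and prove Theorem~\ref{thm:main}. Section~\ref{sec:discussion} compares the argument with the original one.

\section{The gap process and an excessive measure}
\label{sec:excessive}

The map $\nu \mapsto (\nu \wedge \mu)P + \lambda$ is continuous, order-preserving and bounded above, and sends $0$ to $\lambda \geq 0$. Its iterates from~$0$ therefore increase to a solution of~\eqref{eq:traffic}. From now on, fix \emph{any} solution $\nu \in \R^N$; uniqueness will be a by-product of the proof. Put
\[
\rho_i := \nu_i/\mu_i, \quad r_i := 1 \wedge \rho_i, \quad S := \{ i \in [N] : \rho_i < 1 \}, \quad U := [N] \setminus S,
\]
and $r_0 := r_{N+1} := 1$. In this notation, \eqref{eq:traffic} reads
\begin{equation}
\label{eq:traffic-r}
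\mu_i \rho_i = a_i r_{i-1} + b_{i+1} r_{i+1}, \quad \text{for } i \in [N].
\end{equation}
Let $\Theta$ be the ordered partition obtained by cutting $[N+1]$ between $i$ and $i+1$ for each $i \in U$, so that $S = \bigcup_{\theta \in \Theta^\star} \theta^\circ$. No other partition can satisfy~\eqref{eq:partition}. As in~\cite[Lem.~3.4]{mmpw}, define $v_i := b_i r_i - a_i r_{i-1}$ for $i \in [N+1]$, and observe that, by~\eqref{eq:traffic-r},
\begin{equation}
\label{eq:v-diff}
v_{i+1} - v_i = \mu_i (\rho_i - r_i) = \mu_i (\rho_i - 1)^+, \quad \text{for } i \in [N].
\end{equation}
The first lemma shows that these $v_i$ are the ones in Theorem~\ref{thm:main}.

\begin{lemma}
\label{lem:algebra}
Every $r_i$ is positive, $\Theta$ satisfies~\eqref{eq:partition}, and $v_i = \hv(\theta)$ for $i \in \theta \in \Theta$.
\end{lemma}

\begin{proof}
Suppose that $j \in [N]$ is the first index with $r_j \leq 0$. Then $v_j \leq 0$. Whenever $i \in [N]$ has $r_i \leq 0$ and $v_i \leq 0$, \eqref{eq:v-diff} gives $v_{i+1} = v_i \leq 0$, and so $b_{i+1} r_{i+1} = v_{i+1} + a_{i+1} r_i \leq 0$. By induction $r_{N+1} \leq 0$, which is false. Hence all the $r_i$ are positive.

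Let $\theta = \{\ell,\ldots,k\} \in \Theta$, so that $r_{\ell-1} = r_k = 1$. By~\eqref{eq:v-diff}, $v_j$ takes a single value~$v$ for $j \in \theta$. Iterating $r_j = (a_j r_{j-1} + v)/b_j$ gives $r_j = \alpha_{\ell,j} + \beta_{\ell,j} v$ for $j \in \theta$. The case $j=k$ yields $v = \hv(\theta)$, and the other cases yield $\rho_j = \hrho_\theta(j)$, by~\eqref{eq:hats}.
\end{proof}

We now extend the dynamics to the countable, compact, metrizable space
\[
\Omega := (\ZP \cup \{\infty\})^N ,
\]
ordered coordinatewise. Our conventions are that $\infty \pm 1 = \infty$, and that $z_0 = z_{N+1} = \infty$ for every $z \in \Omega$. A right jump of particle~$i$ moves one hole from gap~$i$ to gap~$i-1$, and is executed if and only if $z_i \geq 1$. A left jump moves one hole from gap~$i-1$ to gap~$i$, and is executed if and only if $z_{i-1} \geq 1$. Let $\eta^x$ be the resulting process started from $x \in \Omega$, the same clocks being used for all~$x$. The original gap process is $\eta^x$ with $x = \eta(0)$. Write $p_t(x,z) := \IP( \eta^x(t) = z)$ and $p_t f(x) := \IE f(\eta^x(t))$. For $F \subseteq [N]$, let
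\[
\Omega_F := \{ z \in \Omega : \text{for } i \in [N], \ z_i = \infty \text{ if and only if } i \in F \}.
\]

\begin{lemma}
\label{lem:basic}
Almost surely, the map $x \mapsto \eta^x(t)$ is order-preserving and continuous for every~$t$. Each $\Omega_F$ is a closed communicating class.
\end{lemma}

\begin{proof}
For the first assertion it is enough to consider one ring of a clock, which attempts to take a hole from gap~$j$, say. Let $x \leq y$. If the jump is executed in both states or in neither, the order is preserved. Otherwise $x_j = 0 < y_j$, so $y$ only loses a hole that $x$ does not have, and again the order is preserved. Continuity holds because $\{z : z_j = 0\}$ is both open and closed, and $k \mapsto k \pm 1$ is continuous at~$\infty$.

No jump changes the set of infinite gaps. Successive right jumps of particles $N+1, N, \ldots, i+1$ add one hole to gap~$i$. If that gap is non-empty, successive right jumps of particles $i, i-1, \ldots, 1$ remove one hole from it. Neither sequence has a net effect on any other gap, so by~(A) all states of $\Omega_F$ communicate.
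\end{proof}

For $F \subseteq U$, define a strictly positive measure on $\Omega_F$ by
\[
m(z) := \prod_{i \in S} \rho_i^{z_i} .
\]
Its total mass is finite if $F = U$. It is infinite otherwise, because $m(z)$ does not depend on $z_i$ for $i \in U \setminus F$. Let $\varpi$ be the normalization of $m$ on~$\Omega_U$. Under~$\varpi$, the gaps in~$U$ are infinite, and those in~$S$ are independent with $\varpi( z_j \geq k) = \rho_j^k$. The next result is the main step of the paper.

\begin{proposition}
\label{prop:excessive}
For every $F \subseteq U$, the measure $m$ is excessive on $\Omega_F$, that is,
\begin{equation}
\label{eq:excessive}
\sum_{x \in \Omega_F} m(x) p_t(x,z) \leq m(z), \quad \text{for all } z \in \Omega_F \text{ and } t \geq 0 .
\end{equation}
Consequently, $\varpi$ is the unique stationary distribution on $\Omega_U$, and there is no stationary distribution on $\Omega_F$ if $F \subsetneq U$.
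\end{proposition}

\begin{proof}
Let $\Lambda := \sum_{i=1}^{N+1} (a_i + b_i)$, and let $K$ be the transition matrix for one ring of a clock, chosen with probability proportional to its rate. Since $p_t = \mathrm{e}^{-\Lambda t} \sum_{n \geq 0} (\Lambda t)^n K^n / n!$, inequality~\eqref{eq:excessive} will follow from $mK \leq m$. Fix $z \in \Omega_F$. Suppressed jumps cancel in $\Lambda (mK - m)(z)$, which is thus the flow into $z$ minus the flow out of $z$ through executed jumps. (A jump between two infinite gaps counts in both flows.)

A right jump of particle~$i$ leads out of~$z$ if and only if $z_i \geq 1$. It leads into~$z$ from exactly one state if $z_{i-1} \geq 1$, and from none otherwise. That state has one more hole in gap~$i$ and one fewer in gap~$i-1$, so its weight is $m(z) r_i / r_{i-1}$. This remains true when either gap is infinite, because $z_j = \infty$ implies $r_j = 1$. For left jumps, exchange the roles of gaps $i-1$ and~$i$. Hence, with $h_i := \1{z_i \geq 1}/r_i$,
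\begin{align}
\frac{\Lambda (mK - m)(z)}{m(z)}
&= \sum_{i=1}^{N+1} \bigl[ b_i r_i (h_{i-1} - h_i) + a_i r_{i-1} (h_i - h_{i-1}) \bigr] \nonumber \\
&= \sum_{i=1}^{N+1} v_i (h_{i-1} - h_i) = \sum_{i=1}^{N} (v_{i+1} - v_i)(h_i - 1) \nonumber \\
&= - \sum_{i \in U} \mu_i (\rho_i - 1) \1{z_i = 0} \leq 0 . \label{eq:defect}
\end{align}
Here we summed by parts, using $h_0 = h_{N+1} = 1$, and then applied~\eqref{eq:v-diff} and the fact that $r_i = 1$ for $i \in U$. This proves~\eqref{eq:excessive}.

If $F = U$, the two sides of~\eqref{eq:excessive} have the same finite sum over~$z$, so they are equal. Thus $\varpi$ is stationary, and it is unique by~(M). Conversely, suppose that $\Omega_F$ carries a stationary distribution~$\pi$. Then $p_t(x,z) \to \pi(z) > 0$ for all $x, z \in \Omega_F$, by~(M), and Fatou's lemma applied to~\eqref{eq:excessive} gives $m(\Omega_F) \pi(z) \leq m(z)$. So $m(\Omega_F) < \infty$, which forces $F = U$.
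\end{proof}

\begin{example}[Two particles]
If $N=1$, the gap increases at rate $\lambda_1 = a_1 + b_2$ and, when positive, decreases at rate $\mu_1 = b_1 + a_2$. If $\lambda_1 \geq \mu_1$, then $m$ is counting measure on~$\ZP$. Its flows balance at every state except possibly~$0$, where the outflow exceeds the inflow by $\lambda_1 - \mu_1$, in agreement with~\eqref{eq:defect}.
\end{example}

\section{Monotonicity, convergence, and speeds}
\label{sec:proofs}

We first prove a limit theorem on~$\Omega$, from which all parts of Theorem~\ref{thm:main} can be read off.

\begin{proposition}
\label{prop:convergence}
Let $x \in \ZP^N$. As $t \to \infty$, the law of $\eta^x(t)$ converges weakly on $\Omega$ to~$\varpi$, and, a.s., so does the occupation measure $t^{-1} \int_0^t \delta_{\eta^x(s)} \, \ud s$. Moreover, there is a constant $C = C(x) < \infty$ such that
\begin{equation}
\label{eq:tail}
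\IP( \eta^x_j(t) \geq k ) \leq C \rho_j^k, \quad \text{for all } j \in S, \ k \in \ZP, \text{ and } t \geq 0 .
\end{equation}
\end{proposition}

\begin{proof}
Obtain $\bar x \in \Omega_U$ from $x$ by setting the coordinates in $U$ to~$\infty$. By Lemma~\ref{lem:basic},
\begin{equation}
\label{eq:sandwich}
\eta^0(t) \leq \eta^x(t) \leq \eta^{\bar x}(t), \quad \text{for all } t \geq 0 .
\end{equation}
Stationarity of $\varpi$ gives $\varpi(\bar x) p_t(\bar x, z) \leq \varpi(z)$. Summing over $\{ z_j \geq k \}$ and using~\eqref{eq:sandwich} proves~\eqref{eq:tail}, with $C = 1/\varpi(\bar x)$.

The countably many functions $z \mapsto \1{z \geq y}$, $y \in \ZP^N$, are increasing and continuous on~$\Omega$. Their linear span is an algebra that contains the constants and separates points, so it is dense in the space of continuous functions. Thus probability measures on the compact space $\Omega$ converge weakly as soon as their integrals against these functions converge. Below, $f$ denotes any one of these functions.

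\emph{The packed start.} By Lemma~\ref{lem:basic}, $p_t f$ is increasing and continuous. Hence
\[
p_{s+t} f(0) = \IE \bigl[ p_t f( \eta^0(s) ) \bigr] \geq p_t f(0),
\]
and so the law of $\eta^0(t)$ converges weakly to some probability measure~$\pi$. This limit is stationary, since $\pi( p_s f ) = \lim_{t \to \infty} p_{t+s} f(0) = \pi(f)$. The bound~\eqref{eq:tail}, with $x=0$, passes to the limit, so under $\pi$ every gap in $S$ is finite. In other words, $\pi(\Omega_F) > 0$ implies $F \subseteq U$. For such an~$F$, the conditional law $\pi( \, \cdot \mid \Omega_F)$ is stationary, because the process never moves from one class to another. Proposition~\ref{prop:excessive} now shows that $F = U$ and $\pi = \varpi$.

\emph{A general start.} We have just seen that $p_t f(0) \to \varpi(f)$, and $p_t f(\bar x) \to \varpi(f)$ by~(M). Therefore $p_t f(x) \to \varpi(f)$, by~\eqref{eq:sandwich}.

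\emph{Time averages.} By~\eqref{eq:sandwich} and~(M), applied to $\eta^{\bar x}$,
\[
\limsup_{t \to \infty} \frac{1}{t} \int_0^t f(\eta^x(s)) \, \ud s \leq \varpi(f), \quad \text{a.s.}
\]
For the lower bound, fix $T \in \N$, and let $\tilde\eta$ be driven by the same clocks as $\eta^x$, but reset to~$0$ at times $0, T, 2T, \ldots$. Then $\tilde\eta \leq \eta^x$ at all times, by Lemma~\ref{lem:basic}. The integrals of $f(\tilde\eta)$ between successive resets are bounded and i.i.d., so the strong law of large numbers gives
\[
\liminf_{t \to \infty} \frac{1}{t} \int_0^t f(\eta^x(s)) \, \ud s \geq \frac{1}{T} \int_0^T p_s f(0) \, \ud s, \quad \text{a.s.}
\]
As $T \to \infty$, the right-hand side tends to $\varpi(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:convergence} with $x = \eta(0)$. Any set that restricts some coordinates to finite subsets of $\ZP$ is both open and closed in~$\Omega$. Its probability, and a.s.\ its occupation frequency, therefore converge to its $\varpi$-measure.

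In particular, $r_i = \varpi(z_i \geq 1) = \lim_{t \to \infty} \IP( \eta_i(t) \geq 1)$. So the $r_i$ do not depend on which solution of~\eqref{eq:traffic} was fixed, and by~\eqref{eq:traffic-r} that solution is unique. The statements about the cloud partition follow from Lemma~\ref{lem:algebra} and the definition of~$\Theta$.

For~(i), consider the law of $(\eta_j(t))_{j \in S}$ and the corresponding occupation measure. Their masses at each $y \in \ZP^S$ converge (a.s., in the second case) to $\prod_{j \in S} (1-\rho_j) \rho_j^{y_j}$. These limits sum to~$1$, so the convergence holds in total variation, by Scheff\'e's lemma. In view of~\eqref{eq:partition}, this gives the first display in~(i); convergence in $L^1$ follows from boundedness. By~\eqref{eq:tail} and dominated convergence,
\[
1 + \IE \eta_j(t) = \sum_{k \geq 0} \IP( \eta_j(t) \geq k ) \to \frac{1}{1-\rho_j}, \quad \text{for } j \in S,
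\]
and summing over $j \in \theta^\circ$ gives~\eqref{eq:size}.

For~(ii), if $i < j$ lie in different parts, there is a $k \in U$ with $i \leq k < j$. Then $X_j(t) - X_i(t) \geq \eta_k(t)$, and $\IP( \eta_k(t) \leq B ) \to \varpi( z_k \leq B ) = 0$.

For~(iii), with $\eta_0 \equiv \eta_{N+1} \equiv \infty$, the compensated process
\[
M_i(t) := X_i(t) - X_i(0) - \int_0^t \bigl( b_i \1{\eta_i(s) \geq 1} - a_i \1{\eta_{i-1}(s) \geq 1} \bigr) \, \ud s
\]
is a martingale with $\IE [ M_i(t)^2 ] \leq (a_i + b_i) t$. By Doob's inequality, for each $\varepsilon > 0$ the probabilities $\IP( \sup_{t \leq 2^{n+1}} |M_i(t)| > \varepsilon 2^n )$ are summable in~$n$, and so $M_i(t)/t \to 0$, a.s. The time average of $\1{\eta_j \geq 1}$ converges a.s.\ to $r_j$, for $0 \leq j \leq N+1$. Thus $X_i(t)/t \to b_i r_i - a_i r_{i-1} = v_i$, a.s. The remaining assertions are Lemma~\ref{lem:algebra} and~\eqref{eq:v-diff}.
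\end{proof}

\section{Discussion}
\label{sec:discussion}

The proof in~\cite{mmpw} has four ingredients that are not needed here.
\begin{enumerate}[label=(\alph*)]
\item It takes the limit laws, and the unique solvability of~\eqref{eq:traffic}, from~\cite[Thm.~1]{gm}. Here the limit laws come from~\eqref{eq:defect}, and uniqueness follows from them.
\item For the time averages, it constructs the perturbed networks of~\cite{gm} and shows that they are stable and that their loads converge. Here the lower bound is the original process, restarted periodically.
\item For~\eqref{eq:size}, it appeals to exponential ergodicity of stable Jackson networks~\cite{fmms}. Here the inequality $\varpi(\bar x) p_t(\bar x,z) \leq \varpi(z)$ is enough.
\item For the formulas~\eqref{eq:hats}, it solves the linear traffic equation and compares the traffic equations of sub-systems~\cite[Prop.~3.6, Lems.~4.1--4.2]{mmpw}. Here they come from a first-order recursion.
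\end{enumerate}
The passage from time averages to speeds is the martingale argument of~\cite[Thm.~3.5]{mmpw}. The restarting device is the elementary half of the subadditive ergodic theorem~\cite{kingman}, and the use of Fatou's lemma in Proposition~\ref{prop:excessive} is standard in Markov chain theory.

\end{document}
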